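# When intersection alone forces the M-system: sharp thresholds for line complexes and their Grassmannian analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Schief proved that the M-system describes the lattices of lines ℤ³ → Gr(2,4) that satisfy two hypotheses: neighbouring lines meet, and certain quadruples of intersection points are coplanar. We prove that for lattices ℤ^N in general position the second hypothesis follows from the first when N ≥ 5, and that this fails for N = 3 and N = 4. More generally, for p, q ≥ 2r we treat lattices in Gr(q, p+q) whose neighbours meet in codimension r. We extend the correspondence to this setting and find the exact lattice dimension, 3, 4 or 5, from which coplanarity is redundant.

## 1. Introduction

### Known results

Attach lines to the vertices of ℤ^N so that neighbouring lines meet. The configuration is *fundamental* if, in each unit 3-cube, the four intersection points on any four parallel edges are coplanar.

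- Bobenko and Schief [1, Theorems 4.4 and 4.7] proved that generic fundamental line complexes in ℂP³, with N = 3, correspond to solutions of the 5×5 M-system. They studied reductions of this correspondence in [2].
- Doliwa, Santini and Mañas [3, Theorem 2.1] showed that coplanarity is automatic if the lines of each cube span a P⁴. In P³, seven lines of a cube leave a one-parameter choice for the eighth, and coplanarity is imposed to select one.
- Bobenko, Huhnen-Venedey and Rörig [4] proved that this selection is consistent on every ℤ^N. They characterised fundamental systems in P³ by the existence of a lift to P⁴, or of an inscribed net with planar faces.
- Consistency is treated in a general framework in [5, 6]. Grassmannian versions of nets with planar faces appear in [7].

For lines in P³, these works assume coplanarity or an equivalent extra structure. I know of no earlier result that derives it from the intersection property. Components of general varieties of incident lines in P³ are studied in [8], with a numerical census up to eight lines.

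### Definitions

Fix integers r ≥ 1 and p, q ≥ 2r. A *box* is a product of intervals in ℤ^N, finite or infinite. A **complex** on a box B is a map X: B → Mat_{p×q}(ℂ) whose differences have rank r along every edge and rank 2r along both diagonals of every unit square.

Let W(n) ⊂ ℂ^q ⊕ ℂ^p be the graph of X(n). The edge condition says that neighbouring subspaces meet in codimension r. Using graphs loses no generality, because countably many subspaces of equal dimension have a common complement. For (p,q,r) = (2,2,1) we obtain lines in P³, and the diagonal condition is the standard assumption that opposite lines of a square are skew.

A complex is **fundamental** if, for any four parallel edges nn′ of a unit 3-cube, the four spaces W(n) ∩ W(n′) lie in a subspace of dimension q+r. For lines this is coplanarity.

On X, W and M, a subscript l denotes the shift n ↦ n+e_l. The **M-system** is

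$$M^{ij}_l=M^{ij}-M^{il}(M^{ll})^{-1}M^{lj},\qquad i,j\in\{1,\dots,N,*\},\quad l\in\{1,\dots,N\}\setminus\{i,j\}.\tag{1}$$

For i, j ≤ N, the blocks $M^{ij},M^{*j},M^{i*},M^{**}$ have sizes r×r, p×r, r×q and p×q, and each $M^{ll}$ is invertible. The block $M^{ij}(n)$ is attached to the cell at n spanned by the directions in $\{i,j\}\setminus\{*\}$. On a box we use only cells in that box. The system in [1, §4] is the case N = 3, (p,q,r) = (2,2,1).

A **genericity condition** is an inequality $P(X|_B)\ne0$, where B is a finite box and P is a polynomial that does not vanish on all fundamental complexes on B. Any countably many such conditions can be satisfied simultaneously (Lemma 4).

### Results

**Theorem A.** A complex X on any box is fundamental if and only if $X=M^{**}$ for a solution of (1). The solution is unique up to $M^{ij}\mapsto h_i(n_i)M^{ij}g_j(n_j)$, where $h_i,g_i$ take values in $GL_r$ for i ≤ N and $h_*=1$, $g_*=1$.

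Define N₀ and L as follows.

| Case | N₀ | L |
|---|---|---|
| max(p,q) ≥ 3r | 3 | 1 |
| 2r < max(p,q) < 3r | 4 | $16^{3r-\max(p,q)}$ |
| p = q = 2r | 5 | 81 |

**Theorem B.**

(a) There is a genericity condition on $\{0,\dots,L\}^{N_0}$ such that every complex satisfying it is fundamental. Hence, for N ≥ N₀, every complex on ℤ^N that satisfies this condition on all N₀-dimensional boxes of side L comes from a solution of (1).

(b) Let 3 ≤ N < N₀. For every countable family of genericity conditions, some complex on ℤ^N satisfies all of them and is not fundamental.

In particular, **for lines in P³ in general position and N ≥ 3, the coplanarity hypothesis can be deleted from the Bobenko–Schief correspondence exactly when N ≥ 5.** In geometric terms, (a) says that the fundamental complexes on the box form a whole irreducible component of the variety of all complexes.

Theorem A and the case N₀ = 3 extend [1] and [3] in the expected way. The main new results are the thresholds 4 and 5. In these two cases the genericity condition is a full-rank condition on the linear system (4) below, and the work lies in showing that it can hold. Some such condition is needed for every N (end of §7). The values of L are not claimed to be optimal.

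We use the Crabtree–Haynsworth quotient formula throughout: taking Schur complements successively equals taking the Schur complement of the combined block.

## 2. Proof of Theorem A

A *factorisation* of an edge is an expression $X-X_i=U_iD_i^{-1}V_i$ with $D_i\in GL_r$. It is determined by a choice of bases in the column space and the row space of $X-X_i$.

**Lemma 1.** On a square of a complex, factorise the two edges at X. Then $U=(U_1\ U_2)$ and $V=\binom{V_1}{V_2}$ have rank 2r. There is a unique invertible G with $X-X_{12}=UG^{-1}V$, and its diagonal blocks are D₁ and D₂. The opposite edge $X_1-X_{12}$ has the factorisation

$$U_2'=U_2-U_1D_1^{-1}G_{12},\qquad D_2'=D_2-G_{21}D_1^{-1}G_{12},\qquad V_2'=V_2-G_{21}D_1^{-1}V_1.\tag{2}$$

*Proof.* The matrix $X_1-X_2=U\,\mathrm{diag}(-D_1^{-1},D_2^{-1})V$ has rank 2r, so U and V do too. The matrix $X-X_{12}=(X-X_i)+(X_i-X_{12})$ has rank r+r, so its column and row spaces contain those of $X-X_i$. This gives existence and uniqueness of G.

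Next, $X_1-X_{12}=U\big(G^{-1}-\mathrm{diag}(D_1^{-1},0)\big)V$ has rank r. Multiplying the middle factor on the left by G gives a block triangular matrix with diagonal blocks $1-G_{11}D_1^{-1}$ and 1. Hence $G_{11}=D_1$, and likewise $G_{22}=D_2$. Block inversion of G gives (2). ∎

We call (2) *transport* across the square. The columns of U₂′ are the projections of those of U₂ to col(X₁−X₁₂) along col(X−X₁), and similarly for rows. So transport is a bijection between factorisations of opposite edges, and it does not depend on the factorisation of X−X₁.

Now factorise the three edges at the corner X of a 3-cube. Put
$$M^{**}=X,\qquad M^{*i}=U_i,\qquad M^{ii}=D_i,\qquad M^{i*}=V_i,\qquad M^{ij}=G_{ij},$$
using the three faces at X. Transport the factorisations in directions 2 and 3 to X₁. Define $M_1^{23}$ and $M_1^{32}$ by applying Lemma 1 to the face there.

**Lemma 2.** The four intersections on the edges of direction 3 lie in a subspace of dimension q+r if and only if $M_1^{32}=M^{32}-M^{31}D_1^{-1}M^{12}$.

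*Proof.* Subtract a constant so that X = 0. The space
$$\Pi=\{(x,\,-U_1\xi_1-U_2\xi_2):\ V_3x=M^{31}\xi_1+M^{32}\xi_2\}$$
has dimension q+r. On W we have ξ = 0. On W₁ we have $\xi_1=D_1^{-1}V_1x$ and ξ₂ = 0, and similarly on W₂. By (2), Π therefore meets W, W₁ and W₂ exactly in W∩W₃, W₁∩W₁₃ and W₂∩W₂₃.

The first of these spaces is Π ∩ {ξ = 0}. By the rank statement in Lemma 1, ξ₁ takes all values on the second and ξ₂ takes all values on the third. So the three spaces span Π, and the condition in question is W₁₂ ∩ W₁₂₃ ⊂ Π.

On W₁₂ we have $\xi_1=D_1^{-1}(V_1x-M^{12}\xi_2)$ and $\xi_2=(D_2')^{-1}V_2'x$, where primes denote transport to X₁. Inside W₁₂, the spaces Π and W₁₂₃ are cut out respectively by
$$V_3'x=(M^{32}-M^{31}D_1^{-1}M^{12})\,\xi_2\qquad\text{and}\qquad V_3'x=M_1^{32}\,\xi_2 .$$
By Lemma 1, the map $x\mapsto(\xi_2,V_3'x)$ is onto $\mathbb C^{2r}$. The claim follows. ∎

Suppose a complex X equals $M^{**}$ for a solution of (1). By the quotient formula, the blocks of M give factorisations, their transports and the matrices G of Lemma 1. Lemma 2 then shows that X is fundamental.

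Conversely, let X be fundamental. By Lemma 2, all six equations (1) with {i,j,l} = {1,2,3} hold on the cube above. Transporting the factorisation in direction 3 along 1 and then along 2 therefore gives blocks of the Schur complement of $(M^{ij})_{i,j\in\{1,2\}}$. The other order gives the same result. Thus transport is independent of the path.

For each i and each value of $n_i$, factorise one edge of direction i and transport this factorisation to all parallel edges with the same $n_i$. Define the remaining blocks by Lemma 1. Then (1) follows from (2) and Lemma 2. The only freedom is the choice of initial factorisations, which is the stated gauge freedom. This proves Theorem A. ∎

By its definition, being fundamental is invariant under lattice reflections. It is also invariant under transposition, by Theorem A and the symmetry $M^{ij}\mapsto(M^{ji})^T$ of (1). From now on we assume p ≥ q.

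## 3. Cauchy data and genericity

Let $B=\prod_i\{0,\dots,L_i\}$. Let Σ ⊂ B be the set of vertices with at most two nonzero coordinates, and let 𝓕(B) be the set of fundamental complexes on B. A function is *regular* if it is locally a quotient of polynomials with nonvanishing denominator.

**Lemma 3.**

(i) 𝓕(B) is irreducible. For each sub-box B′, the restriction map 𝓕(B) → 𝓕(B′) has Zariski dense image.

(ii) A fundamental complex is determined by its values on Σ.

(iii) Let X⁰ ∈ 𝓕(B). Among the maps on Σ that are complexes on each coordinate plane, those in some Zariski neighbourhood of $X^0|_\Sigma$ extend to fundamental complexes on B. The extension depends regularly on the map.

*Proof.* As in [1], the Cauchy data of (1) are the blocks $M^{ij}(n)$ with $n_l=0$ for all l ∉ {i,j}. The other blocks are determined by induction on $n_1+\dots+n_N$. If a block can be computed using either of two directions l and m, both computations give the same Schur complement at $n-e_l-e_m$.

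The only restriction is that all $M^{ll}$ be invertible. So the solutions are regularly parametrised by a Zariski open set of Cauchy data. Requiring $M^{**}$ to be a complex is a further open condition, because the upper bounds on the ranks follow from (1). The resulting open set is nonempty: take $M^{ii}=-1$, $M^{ij}=0$ for distinct i, j ≤ N, and general constant $M^{*i}=U_i$, $M^{i*}=V_i$, so that $X=\sum n_iU_iV_i$.

This proves irreducibility. It also proves density when 0 ∈ B′, since restriction then just forgets some Cauchy data. Any sub-box is reached by two such restrictions with a reflection in between. This proves (i).

Given values on Σ, factorise the edges on the axes and apply transport and Lemma 1 in each coordinate plane. This produces Cauchy data. If the values come from a fundamental complex, these are the data of the solution constructed in §2, which proves (ii).

For (iii), factorise each axis edge matrix E as $E_{\bullet J}(E_{IJ})^{-1}E_{I\bullet}$, using an r×r submatrix $E_{IJ}$ that is invertible for X⁰. Near $X^0|_\Sigma$, the Cauchy data are then regular functions of the given values and lie in the open set above. The resulting complex has the given values on each coordinate plane, by Theorem A in dimension two. ∎

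**Lemma 4.** Any countable family of genericity conditions is satisfied by some fundamental complex on ℤ^N.

*Proof.* Let 𝕜 ⊂ ℂ be a countable field containing all the coefficients. Exhaust ℤ^N by finite boxes B₁ ⊂ B₂ ⊂ ⋯. Let $R_j$ be the 𝕜-algebra of functions on $\mathcal F(B_j)$ generated by the matrix entries. By Lemma 3(i), these are domains and $R_j\subset R_{j+1}$.

Their union is a countable domain, so it embeds in ℂ over 𝕜. The images of the entries define a map X on ℤ^N whose restriction to $B_j$ is a 𝕜-generic point of the closure of $\mathcal F(B_j)$. Since $\mathcal F(B_j)$ is constructible over ℚ, it contains this point. Each given polynomial is nonzero in some $R_j$, and hence is nonzero at X. ∎

## 4. Reduction of Theorem B(a) to a linear problem

Write $\Delta_lf(n)=f(n+e_l)-f(n)$ and $\Delta_I=\prod_{l\in I}\Delta_l$. Let $B=\{0,\dots,L\}^{N_0}$.

**The case N₀ = 3.** Here the dimension count of [3] suffices. Let P be a 3r×3r minor of $(\Delta_1X\ \Delta_2X\ \Delta_3X)$ at the origin that is nonzero for a general $X=\sum n_lU_lV_l$. Such a minor exists because p ≥ 3r.

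By Lemma 1, the four subspaces on a face span a space of dimension q+2r. If P ≠ 0, two opposite faces together span dimension at least q+3r. The two spans therefore meet in dimension at most q+r, and their intersection contains the four spaces attached to the connecting edges. So X is fundamental.

**The other cases.** Call $Y:B\to\mathrm{Mat}_{p\times q}$ a **flex** of X if $Y|_\Sigma=0$ and, on every edge,
$$\Delta_lY\,(\ker\Delta_lX)\subset\operatorname{col}\Delta_lX.\tag{3}$$
Condition (3) says that $\Delta_lY$ is tangent at $\Delta_lX$ to the manifold of matrices of rank r. The next lemma is a variant of the averaging argument in rigidity theory.

**Lemma 5.** If some fundamental complex X⁰ on B has no nonzero flex, then Theorem B(a) holds.

*Proof.* For a complex X in a Zariski neighbourhood of X⁰, let $\widehat X$ be the fundamental extension of $X|_\Sigma$ from Lemma 3(iii). Then $Y=X-\widehat X$ solves
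$$Y|_\Sigma=0,\qquad \Delta_lY\,(\ker\Delta_l\widehat X)\subset\operatorname{col}\Delta_lX.\tag{4}$$
This is a homogeneous linear system in Y. Its coefficients can be chosen regular in X near X⁰, because all the edge matrices have constant rank. At X = X⁰ it is the flex system, so it has full column rank there and on a Zariski neighbourhood. On that neighbourhood $X=\widehat X$. Choose a polynomial P with P(X⁰) ≠ 0 that vanishes on all complexes outside the neighbourhood.

The statement about ℤ^N follows from Theorem A, since every 3-cube lies in an N₀-dimensional box of side L. ∎

**Test complexes.** A *step* of direction i is a pair s = (i,a) with 0 ≤ a < L. At a vertex n, put $s_i=(i,n_i)$ and $S=S(n)=\{(i,a):a<n_i\}$.

Choose p×r matrices $U_i$ and r×q matrices $V_i$ such that any two of the $U_i$, and any two of the $V_i$, have joint rank 2r. Put $U_s=U_i$ and $V_s=V_i$ for steps s of direction i. Choose r×r blocks $A_{st}$, with $A_{st}=0$ when s and t have the same direction. Define
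$$X(n)=U_S(1-\varepsilon A_{SS})^{-1}V_S=\sum_{s\in S}U_sV_s+\varepsilon\sum_{s,t\in S}U_sA_{st}V_t+O(\varepsilon^2).\tag{5}$$

For small ε this is a fundamental complex. Indeed, take the Schur complement of the block S(n) in $\begin{pmatrix}\varepsilon A-1&V\\U&0\end{pmatrix}$. Its blocks indexed by $s_1,\dots,s_{N_0},*$ solve (1) by the quotient formula. The lower bounds on the ranks hold by continuity from ε = 0.

We use two elementary facts about differences.

**(Z)** If $Y|_\Sigma=0$ and $\Delta_IY=0$ for all |I| = 3, then Y = 0. This follows by induction on $\sum n_i$.

**(L)** Suppose that, as a function of the coordinates in K, h is a sum of functions of one coordinate each. Put $e_K=\sum_{m\in K}e_m$. Then for any bilinear product,
$$\Delta_K(h\cdot Z)(n)=h(n+e_K)\cdot\Delta_KZ(n)+\sum_{m\in K}\Delta_mh(n)\cdot\Delta_{K\setminus m}Z(n).$$
This is the one-variable product rule applied to each summand of h.

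## 5. The case p = q = 2r

### A combinatorial lemma

Consider k disjoint sets of size $L\ge3^{k-1}$, where k ≥ 3. Give a symmetric weight F(s,t) to each pair of elements from different sets. A *transversal* T contains one element from each set. For s ∈ T, put $d_T(s)=\sum_{t\in T\setminus s}F(s,t)$.

**Lemma 6.** For F in a nonempty Zariski open set, the linear system
$$\sum_{s\in T}d_T(s)\,\varphi(T\setminus s)=0\qquad\text{for all transversals }T\tag{6}$$
has only the solution φ = 0.

*Proof.* It suffices to find such weights over 𝔽₃, since an integer lift then has a nonzero maximal minor.

Assign to each element s of the i-th set a vector $(s^j)_{j\ne i}\in\mathbb F_3^{k-1}$, so that every vector occurs in every set. For s in set i and t in set j, put $F(s,t)=s^j+t^i$.

Let R be a transversal with one element removed, and let F(R) be the total weight of the pairs in R. For any $(\beta_t)_{t\in R}\in\mathbb F_3^R$, we can choose the missing element s so that $F(s,t)=\beta_t-d_R(t)$ for all t ∈ R. For T = R ∪ {s} this gives
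$$d_T(t)=\beta_t,\qquad d_T(s)=\sum\beta-2F(R),\qquad F(T\setminus t)=\sum\beta-F(R)-\beta_t .$$

Taking β = 0 in (6) gives $-2F(R)\varphi(R)=0$. So φ(R) = 0 whenever F(R) ≠ 0.

If F(R) = 0, take β = (1,1,0,…,0). For the two elements t with $\beta_t=1$ we have $F(T\setminus t)=1$, and hence $\varphi(T\setminus t)=0$. Equation (6) becomes 2φ(R) = 0. ∎

### The test complex

It suffices to treat r = 1. Indeed, if X is fundamental then so is $X\otimes1_r$, as one sees by tensoring a solution of (1) with $1_r$. Its flex system consists of r² copies of the flex system of X.

So let p = q = 2, r = 1 and B = {0,…,81}⁵. Use the nondegenerate bilinear form
$$\langle Z,Z'\rangle=\det(Z+Z')-\det Z-\det Z'.$$
Condition (3) becomes $\langle\Delta_lX,\Delta_lY\rangle=0$.

For small η > 0 and l = 1,…,5, put
$$\varepsilon=\eta^2,\qquad U_l=\binom1l,\qquad V_l=(1,\ l+\eta l^3),\qquad w_l=U_lV_l,\qquad w_l^0=U_lU_l^T,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
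The entries of $w_l$ are $1,\ l,\ l+\eta l^3,\ l^2+\eta l^4$. Vandermonde determinants give the following facts.

1. The determinant of $w_1,\dots,w_4$, viewed as vectors in ℂ⁴, has exact order η. Thus $|H|=O(\eta^{-1}\max_l|\langle w_l,H\rangle|)$ for every matrix H.
2. For I = {1,…,5} there is a relation $\sum_l(c^I_l+O(\eta))\,w_l=0$, where $c^I=(1,-4,6,-4,1)$.
3. For |I| = 4 we have $\sum_{l\in I}c^I_lw^0_l=0$, where $c_l^I=\prod_{m\in I\setminus l}(l-m)^{-1}$.
4. Any three of the $w_l^0$, together with J, form a basis of the 2×2 matrices.

Choose symmetric weights f(s,t) on pairs of steps of different directions. For |I| ∈ {4,5}, consider the linear map
$$(\varphi_m)_{m\in I}\longmapsto\sum_{l,m\in I,\ l\ne m}c_l^I\,f(s_l,s_m)\,\varphi_m,\tag{7}$$
where $\varphi_m$ is a function of the steps $s_j$ with $j\in I\setminus m$.

All the $c^I_l$ are nonzero. With weights $F=c_l^Ic_m^If$ and unknowns $\varphi_m/c_m^I$, the map (7) is the left side of (6). Finitely many nonempty Zariski open sets of weights intersect, so by Lemma 6 we can fix f, independent of η, for which all six maps (7) are injective.

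Let X be given by (5) with $A_{s_ls_m}=f(s_l,s_m)/(m-l)$.

**Proposition 7.** For all sufficiently small η, X has no nonzero flex.

*Proof.* Suppose Y is a nonzero flex. Let $y_k$ be the maximum of $|\Delta_IY|$ over all k-dimensional cells of B, and put g = ⟨J,Y⟩. By (Z) we may normalise y₃ = 1. Since (Z) asserts the injectivity of a fixed linear map, Y = O(1). Also $y_{k+1}=O(y_k)$. All implied constants are independent of η and Y.

By (5) and the antisymmetry of A,
$$\Delta_lX=w_l+\varepsilon h_l+O(\varepsilon^2),\qquad h_l(n)=\sum_{s\in S(n)}A_{s_ls}\,(U_lV_s-U_sV_l).$$
For fixed $n_l$, the function $h_l$ is a sum of functions of one coordinate each. Since $U_lU_m^T-U_mU_l^T=(m-l)J$, we have
$$\Delta_mh_l=f(s_l,s_m)\,J+O(\eta)\qquad(m\ne l).$$
Let l ∈ I and |I| = k ≥ 3. Apply $\Delta_{I\setminus l}$ to $\langle\Delta_lX,\Delta_lY\rangle=0$ and use (L):
$$\langle w_l,\Delta_IY\rangle+\varepsilon\sum_{m\in I\setminus l}f(s_l,s_m)\,\Delta_{I\setminus m}g=O(\varepsilon y_k+\varepsilon\eta\,y_{k-1}+\varepsilon^2).\tag{8}$$

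The function $\Delta_{I\setminus m}g$ varies by $O(y_k)$ as $n_m$ varies. Fix the coordinates outside I, and let $\varphi_m$ be the value of this function at $n_m=0$. For k = 4, 5, the injectivity of (7) gives the implication
$$\sum_{l,m\in I,\ l\ne m}c_l^If(s_l,s_m)\,\Delta_{I\setminus m}g=O(\delta)\quad\Longrightarrow\quad\Delta_{I\setminus m}g=O(\delta+y_k)\ \text{ for all }m\in I.\tag{9}$$
Both bounds in (9) are uniform over the box.

*Step 1: five-dimensional cells.* Equation (8) with k = 5 gives $\langle w_l,\Delta_IY\rangle=O(\varepsilon y_4+\varepsilon^2)$. By fact 1,
$$y_5=O(\eta y_4+\varepsilon).$$
Now sum (8) over l with the coefficients of the relation in fact 2, and divide by ε. The terms $\langle w_l,\Delta_IY\rangle$ cancel, and we obtain the hypothesis of (9) with δ = ηy₄ + ε. Hence
$$\Delta_Kg=O(\eta y_4+\varepsilon)\qquad(|K|=4).$$

*Step 2: bounding y₄.* Equation (8) with k = 4, together with $w_l=w_l^0+O(\eta)$, gives
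$$\langle w_l^0,\Delta_KY\rangle=O(\eta y_4+\varepsilon)\qquad(l\in K,\ |K|=4).$$
By Step 1 and fact 4, $y_4=O(\eta y_4+\varepsilon)$. For small η this yields y₄ = O(ε).

*Step 3: four-dimensional cells.* For |I| = 4, sum (8) over l with the coefficients $c_l^I$. By fact 3, the terms $\langle w_l,\Delta_IY\rangle$ contribute O(ηy₄) = O(ηε). The right side is also O(ηε). Dividing by ε and using (9), we get
$$\Delta_Kg=O(\eta)\qquad(|K|=3).$$

*Step 4: three-dimensional cells.* Equation (8) with k = 3 gives $\langle w_l^0,\Delta_KY\rangle=O(\eta)$ for l ∈ K. By Step 3 and fact 4, $1=y_3=O(\eta)$. This is impossible for small η. ∎

By Lemma 5, Theorem B(a) holds when N₀ = 5.

## 6. The case 2r < p < 3r

Put d = 3r − p, $L=16^d$ and B = {0,…,L}⁴. Write $p=p_1+\dots+p_r$ and $q=q_1+\dots+q_r$, with all summands in {2,3} and p₁ = 3. The set $\Lambda=\{a:p_a=2\}$ has d elements.

For l = 1,…,4, define
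$$u_l^a=\begin{cases}(1,l^2)^T&p_a=2,\\ (1,l,l^2)^T&p_a=3,\end{cases}\qquad v_l^b=\begin{cases}(1,l)&q_b=2,\\ (1,l,l^2)&q_b=3.\end{cases}$$
Let $U_l=\mathrm{diag}(u_l^1,\dots,u_l^r)$ and $V_l=\mathrm{diag}(v_l^1,\dots,v_l^r)$. Call a $p_a\times q_b$ matrix H *l-admissible* if $H(\ker v_l^b)\subset\mathbb Cu_l^a$.

**Lemma 8.**

(i) If $p_a=3$ or $q_b=3$, a matrix admissible for three values of l is zero.

(ii) If $p_a=q_b=2$, a matrix admissible for all four values of l is zero. The matrices admissible for the three values l ≠ m are the multiples of one invertible matrix $H_m$.

*Proof.* (i) Suppose $q_b=3$. For any two i, j of the three values, H maps the line $\ker v_i^b\cap\ker v_j^b$ into $\mathbb Cu_i^a\cap\mathbb Cu_j^a=0$. These three lines span ℂ³. The case $p_a=3$ is the transposed argument.

(ii) Admissibility says that $H_{11}l^3-H_{12}l^2-H_{21}l+H_{22}=0$. This proves the first claim. If the polynomial is monic with roots i, j, k, then det H = (i+j)(i+k)(j+k) ≠ 0. ∎

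In (5), let the only nonzero entries of $A_{st}$ be $A^a_{st}:=(A_{st})_{1a}$ with a ∈ Λ. Their values are fixed in (13) below. Take ε small and nonzero.

Since 1 ∉ Λ, the product of any two blocks of A vanishes. Hence we have the exact formula
$$\Delta_lX=\Big(U_l+\varepsilon\sum_{s\in S(n)}U_sA_{ss_l}\Big)\Big(V_l+\varepsilon\sum_{s\in S(n)}A_{s_ls}V_s\Big).$$

Let Y be a flex, with blocks $Y^{ab}$ of size $p_a\times q_b$. We show that each block column b vanishes, treating b = 1 first.

Take $\beta\in\ker v_l^b$ and place it in the b-th summand of ℂ^q. If b = 1, the second factor above kills it. If b ≠ 1, that factor sends it to a multiple of the first basis vector of ℂ^r. This can be cancelled by adding a vector in the first summand of ℂ^q, on which Y is already known to vanish. In both cases (3) gives scalar functions $\theta_a$, depending on l and β, such that
$$\Delta_lY^{ab}\beta=\theta_au_l^a\qquad(a\ne1),\tag{10}$$
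$$\Delta_lY^{1b}\beta=\theta_1u_l^1+\varepsilon\sum_{a\in\Lambda}\sum_{s\in S(n)}A^a_{ss_l}\,\theta_a\,u_s^1.\tag{11}$$

By (10), for a ≠ 1 the matrix $\Delta_IY^{ab}$ is l-admissible for every l ∈ I. By Lemma 8(i) and (Z), these blocks $Y^{ab}$ vanish unless a ∈ Λ and $q_b=2$.

Consider the remaining case $q_b=2$, and put I = {1,2,3,4}. For a ∈ Λ, Lemma 8(ii) gives
$$\Delta_IY^{ab}=0,\qquad \Delta_{I\setminus m}Y^{ab}=\varphi_m^aH_m,$$
where the scalar function $\varphi^a_m$ does not depend on $n_m$.

Use $\beta=\beta_l=(l,-1)^T$. For m ≠ l we have $H_m\beta_l=\nu_{lm}(1,l^2)^T$, and $\nu_{lm}\ne0$ because $H_m$ is invertible. So (10) implies
$$\Delta_{I\setminus l}\theta_a=0,\qquad\Delta_{I\setminus\{l,m\}}\theta_a=\nu_{lm}\varphi^a_m\qquad(a\in\Lambda).$$

Put $\alpha_l=(0,-l,1)$ and c = (1,−3,3,−1). Then $\alpha_lu_m^1=m(m-l)$. Also $\sum_lc_l\beta_l\alpha_l=0$, because the entries of $\beta_l\alpha_l$ have degree at most two in l.

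Multiply (11) on the left by $c_l\alpha_l$, apply $\Delta_{I\setminus l}$, and sum over l. The left side becomes $\operatorname{tr}\big(\Delta_IY^{1b}\sum_l c_l\beta_l\alpha_l\big)=0$. Applying (L) to the right side gives
$$\sum_{m=1}^4\sum_{a\in\Lambda}\Big(\sum_{l\ne m}\kappa_{lm}A^a_{s_ms_l}\Big)\varphi_m^a=0,\qquad \kappa_{lm}=c_l\,\nu_{lm}\,m(m-l)\ne0.\tag{12}$$

Identify the $16^d$ steps s of each direction with the arrays $z(s)=(z_m^a(s))\in\{0,1\}^{4\times d}$. Define A by
$$\kappa_{lm}A^a_{s_ms_l}=z_m^a(s_l)+z_m^a(s_m).\tag{13}$$
This choice does not depend on Y or b.

Now (12) has integer coefficients, and modulo 2 its array of coefficients is $z(s_1)+z(s_2)+z(s_3)+z(s_4)$. Given m, a and the three steps $s_l$ with l ≠ m, we can choose $s_m$ so that this array has a single 1, in position (m,a). Thus, modulo 2, every unknown value of every $\varphi_m^a$ occurs alone in some equation. The system has full column rank over 𝔽₂, and hence over ℂ.

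So all the $\varphi^a_m$ vanish. By (Z), $Y^{ab}=0$ for all a ≠ 1, for either value of $q_b$. Equations (10) and (11) now show that $\Delta_lY^{1b}$ is l-admissible. Since p₁ = 3, Lemma 8(i) and (Z) give $Y^{1b}=0$.

Hence Y = 0, and Lemma 5 completes the proof of Theorem B(a). ∎

## 7. Sharpness: proof of Theorem B(b)

Here p, q < 3r. Either N = 3, or N = 4 and p = q = 2r. An *inward neighbour* of n is obtained by moving one nonzero coordinate of n one step towards zero. Every edge joins a vertex to one of its inward neighbours.

If N = 4, we add further genericity conditions to the given family. At each n with four nonzero coordinates, consider the tangent spaces to the rank r manifold at the four matrices X(n) − X(n′), where n′ runs over the inward neighbours. We require their intersection to be zero. This is an open condition. By Lemma 8(ii), it holds for the fundamental complex $\sum_ln_l\,(1,l^2)^T(1,l)\otimes1_r$.

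By Lemma 4, choose a fundamental complex X⁰ on ℤ^N satisfying all the conditions. We construct holomorphic germs X(n;t) at t = 0, with X(n;0) = X⁰(n) and rank r differences along all edges. The construction is by induction on $\sum|n_i|$.

*Vertices with at most two nonzero coordinates.* Put X(n;t) = X⁰(n).

*The vertex $n_0=e_1+e_2+e_3$.* Write the values at its inward neighbours as $X^0(n_0)+U_iV_i$, for i = 1, 2, 3. Since p < 3r, there is a nontrivial relation $u_1+u_2+u_3=0$ with $u_i\in\operatorname{col}U_i$. The column spaces are pairwise independent. So all the $u_i$ are nonzero, and they span a plane E that meets every col $U_i$ nontrivially. Since q < 3r, there is likewise a plane E′ of row vectors that meets the row space of every $V_i$ nontrivially.

For Z ∈ E ⊗ E′ ≅ ℂ⁴, the columns of $U_iV_i-Z$ lie in a fixed space of dimension r+1, and so do its rows. Hence $\operatorname{rank}(U_iV_i-Z)\le r$ is a single determinantal equation. Three equations on ℂ⁴ that vanish at 0 also vanish on some nonconstant holomorphic germ Z(t) with Z(0) = 0. Put $X(n_0;t)=X^0(n_0)+Z(t)$.

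*Other vertices with exactly three nonzero coordinates.* The other seven vertices of the cube spanned by n and its inward neighbours are already defined. Complete this cube by Lemma 3(iii), reflecting the lattice if necessary.

*Vertices with four nonzero coordinates.* Each of the four inward edges imposes r² local equations on the 4r² entries of X(n;t). By the added conditions, the Jacobian is invertible at t = 0. The implicit function theorem gives X(n;t).

Over the field of meromorphic germs, X(·;t) has ranks r on edges and 2r on diagonals, and it satisfies all the given inequalities. The lower bounds on the ranks and the inequalities hold because they hold at t = 0.

Let 𝕜 ⊂ ℂ be a countable field containing the entries of X⁰ and the coefficients of the conditions. The field generated over 𝕜 by the entries of the germs is countable, so it embeds in ℂ over 𝕜. The image of X(·;t) is a complex on all of ℤ^N satisfying every condition. It agrees with X⁰ at seven vertices of the cube spanned by e₁, e₂, e₃, and differs from X⁰ at the eighth. By Lemma 3(ii), it is not fundamental. ∎

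**Genericity cannot be omitted.** Let p, q < 3r, and let X′ be a non-fundamental complex on ℤ³, as just constructed. For any N > 3, consider
$$X(n)=X'(n_1,n_2,n_3)+\sum_{l>3}n_lU_lV_l .$$
This is a complex whenever the $U_l$ and $V_l$ avoid countably many proper subvarieties, and it is not fundamental. So in the cases N₀ = 4 and N₀ = 5, Theorem B(a) needs a general position hypothesis in every lattice dimension.
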